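\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\pagestyle{plain}
\newcommand{\im}{\operatorname{Im}}

\centerline{\bf On asymptotically multiple spectra of the Sturm-Liouville}
\centerline{\bf operator with regular boundary conditions}
\bigskip

\begin{quote}
Abstract. Makin proved that, for regular but not strongly regular boundary
conditions of types III and IV, the potentials for which the operator
$u''-q(x)u$ has an asymptotically multiple spectrum are dense in
$L_2(0,\pi)$. We give a short proof of this theorem which uses no inverse
spectral theory. It rests on first-order asymptotics of the characteristic
determinant and on the contraction principle.
\end{quote}
\medskip

This note deals with the equation
$$
u''-q(x)u+\lambda u=0,\qquad 0<x<\pi, \eqno(1)
$$
with a complex-valued potential $q\in L_2(0,\pi)$, under the boundary
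conditions
$$
B_i(u)=a_{i1}u'(0)+a_{i2}u'(\pi)+a_{i3}u(0)+a_{i4}u(\pi)=0
\qquad(i=1,2) \eqno(2)
$$
with complex coefficients. Put $A_{ij}=a_{1i}a_{2j}-a_{1j}a_{2i}$. We always
assume that
$$
A_{12}=0,\quad A_{14}+A_{23}\ne0,\quad
A_{13}+A_{24}=(-1)^{\theta+1}(A_{14}+A_{23}), \eqno(3)
$$
where $\theta=0$ or $\theta=1$. In the terminology of [1], conditions (2)
are then regular but not strongly regular. The spectrum of problem (1)+(2)
is said to be {\it asymptotically multiple} when all but finitely many
eigenvalues have algebraic multiplicity greater than one.

Conditions satisfying (3) fall into four types [2], [3]. If $A_{14}=A_{23}$,
they are of type I for $A_{34}=0$ and of type II for $A_{34}\ne0$. If
$A_{14}\ne A_{23}$, they are of type III for $A_{34}=0$ and of type IV for
$A_{34}\ne0$. Our subject is the last two types, for which the root functions
form a Riesz basis exactly when the spectrum is asymptotically multiple [4].

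Makin [3, Theorem 3] proved that for types III and IV the potentials with an
asymptotically multiple spectrum are dense in $L_2(0,\pi)$; see also the
survey [5, Theorem 6]. His is the only earlier proof known to us. He first
passes to a smooth potential with a simple Dirichlet spectrum and specially
chosen derivatives at the endpoints, and derives higher-order asymptotics of
its eigenvalues. He then merges the remote eigenvalues in pairs, estimates
the resulting change of a canonical product in the Paley-Wiener space, and
recovers a nearby potential from the Gelfand-Levitan equation.

None of these steps is needed below. Two neighboring eigenvalues coincide
when the corresponding critical value of the characteristic determinant
vanishes. We show that this value, suitably normalized, is a sine Fourier
coefficient of $q$ up to an error $O(1/n)$. Since the errors are square
summable, one small correction of $q$ makes all remote critical values vanish.

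The plan of closing spectral gaps by solving perturbed equations for the
Fourier coefficients is borrowed from the theory of the Hill operator. There
Mityagin obtained the density of finite-gap potentials from the contraction
principle (see [6]), and P\"oschel [7] obtained it from the inverse function
theorem. As in [7], we pass from a uniform bound to a Lipschitz bound by the
Cauchy inequality. In those works the equations come from a Lyapunov-Schmidt
reduction for periodic and antiperiodic conditions; here the critical values
replace that reduction. Critical values of the Hill discriminant were used as
spectral data by Marchenko and Ostrovskii [8].

Let $\lambda=\mu^2$, and let $c(x,\mu)$ and $s(x,\mu)$ solve (1) with
$c=s'=1$ and $c'=s=0$ at $x=0$. Since $cs'-c's=1$ and $A_{12}=0$, the
determinant $B_1(c)B_2(s)-B_1(s)B_2(c)$ equals
$$
-A_{13}-A_{24}-A_{14}c(\pi,\mu)-A_{23}s'(\pi,\mu)+A_{34}s(\pi,\mu).
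$$
Dividing by $-(A_{14}+A_{23})$, we get the characteristic determinant
$$
\Delta(\mu,q)=(-1)^{\theta+1}+\alpha c(\pi,\mu)+(1-\alpha)s'(\pi,\mu)
+\gamma s(\pi,\mu), \eqno(4)
$$
where $\alpha=A_{14}/(A_{14}+A_{23})$ and $\gamma=-A_{34}/(A_{14}+A_{23})$.
Types III and IV together correspond to $\alpha\ne1/2$. The function $\Delta$
is even and entire in $\mu$. The eigenvalues are the squares of its zeros, and
the order of a zero $\mu\ne0$ is the algebraic multiplicity of $\mu^2$
[1, Chapter I].

We write $\|\cdot\|$ for the norm of $L_2(0,\pi)$, and a dot for
differentiation in $\mu$. For $n=1,2,\ldots$ we put
$$
k_n=2n-\theta,\qquad \Gamma_n=\{\mu:|\mu-k_n|<1/2\},
$$
$$
e_n(x)=\sqrt{2/\pi}\,\sin 2k_nx,\qquad b_n(q)=\int_0^\pi q(x)e_n(x)\,dx.
$$
The functions $e_n$ are orthonormal in $L_2(0,\pi)$. Finally, let
$\beta=(-1)^\theta(1-2\alpha)\sqrt{\pi/8}$.

The first two lemmas are standard, and we prove them for completeness. The
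leading term in (6) can also be read off from formula (20) of the arXiv
version of [4].

\medskip
{\bf Lemma 1.} {\it Let $R>0$. Uniformly for $\|q\|\le R$ we have
$$
\Delta(\mu,q)=\cos\pi\mu-(-1)^\theta+O\bigl(e^{\pi|\im\mu|}/|\mu|\bigr)
\qquad(|\mu|\ge1), \eqno(5)
$$
$$
\Delta(k_n,q)=\beta\,b_n(q)/k_n+O(n^{-2}). \eqno(6)
$$
For any $q,h\in L_2(0,\pi)$ the function $\Delta(\mu,q+wh)$ is jointly
analytic in $\mu\ne0$ and $w\in\mathbb C$.}

Proof. The functions $u=c$ and $u=\mu s$ satisfy the equation
$$
u(x)=u_0(x)+\frac1\mu\int_0^x\sin\mu(x-t)\,q(t)u(t)\,dt \eqno(7)
$$
with $u_0=\cos\mu x$ and $u_0=\sin\mu x$, respectively. Differentiation gives
$$
s'(\pi,\mu)=\cos\pi\mu+\int_0^\pi\cos\mu(\pi-t)\,q(t)s(t,\mu)\,dt. \eqno(8)
$$
Solving (7) by iteration, we obtain $u=u_0+u_1+\cdots$, where, by induction,
$$
|u_m(x)|\le\frac{e^{x|\im\mu|}}{m!\,|\mu|^m}
\left(\int_0^x|q(t)|\,dt\right)^m .
$$
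For the potential $q+wh$ the series therefore converges uniformly in $x$ and
locally uniformly in $\mu\ne0$ and $w$. By (4) and (8), this proves the
analyticity. As $\int_0^\pi|q|\,dt\le\sqrt\pi R$, the same bound shows that
for $|\mu|\ge1$ and $0\le x\le\pi$
$$
|c(x,\mu)-\cos\mu x|+|\mu s(x,\mu)-\sin\mu x|
=O\bigl(e^{x|\im\mu|}/|\mu|\bigr). \eqno(9)
$$
Relations (4), (8) and (9) give (5).

Now let $\mu=k=k_n$. Then $\sin k(\pi-t)=-(-1)^\theta\sin kt$ and
$\cos k(\pi-t)=(-1)^\theta\cos kt$. Inserting (9) in the integrals in (7) and
(8), we find
$$
(-1)^\theta c(\pi,k)=1-\frac1{2k}\int_0^\pi q(t)\sin2kt\,dt+O(n^{-2}),
$$
$$
(-1)^\theta s'(\pi,k)=1+\frac1{2k}\int_0^\pi q(t)\sin2kt\,dt+O(n^{-2}).
$$
Also $s(\pi,k)=O(n^{-2})$ by (9). Substitution in (4) gives (6).
\hfill$\square$

\medskip
{\bf Lemma 2.} {\it Let $q\in L_2(0,\pi)$. For all large $n$ the function
$\Delta(\cdot,q)$ has exactly two zeros in $\Gamma_n$, counted with
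multiplicity. All but finitely many eigenvalues are squares of these zeros.}

Proof. The zeros of $\Delta_0(\mu)=\cos\pi\mu-(-1)^\theta$ are the points
$2m-\theta$, $m\in\mathbb Z$, and they are double. The function
$|\Delta_0(\mu)|e^{-\pi|\im\mu|}$ is continuous, has period 2, and tends
uniformly to $1/2$ as $|\im\mu|\to\infty$. Hence it has a positive lower bound
outside the open disks of radius $1/2$ about these points. By (5),
$|\Delta-\Delta_0|<|\Delta_0|$ outside the disks when $|\mu|$ is large. So
$\Delta$ has only finitely many zeros outside the disks and, by the Rouch\'e
theorem, exactly two in each remote disk. Since $\Delta$ is even, the disks in
the left half-plane give the same eigenvalues as the disks $\Gamma_n$.
\hfill$\square$

\medskip
The next lemma expresses the coincidence of the two zeros by a single equation
for the coefficient $b_n(q)$.

\medskip
{\bf Lemma 3.} {\it Let $\alpha\ne1/2$ and $R>0$. There exist numbers $C$,
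$N_0$ and complex-valued functions $r_n$ $(n>N_0)$ on the ball $\|q\|\le R$
such that, for all $p$ and $q$ in this ball,
$$
|r_n(q)|\le\frac Cn,\qquad |r_n(p)-r_n(q)|\le\frac Cn\|p-q\|, \eqno(10)
$$
and $\Delta(\cdot,q)$ has a multiple zero in $\Gamma_n$ if and only if
$$
b_n(q)+r_n(q)=0. \eqno(11)
$$}

Proof. We define $r_n$ on the larger ball $\|q\|\le R+2$, and all estimates
below are uniform on it. For $n\ge2$ the remainder in (5) is $O(1/n)$ on the
disk $|\mu-k_n|\le1$. By the Cauchy inequalities,
$$
\dot\Delta(\mu,q)=-\pi\sin\pi\mu+O(1/n),\qquad \ddot\Delta(\mu,q)=O(1)
\qquad(\mu\in\overline\Gamma_n). \eqno(12)
$$
On $\overline\Gamma_n$ we have $|\sin\pi\mu|\ge C_0|\mu-k_n|$ with an absolute
constant $C_0>0$. By the Rouch\'e theorem, there is an $N_0$ independent of
$q$ such that for $n>N_0$ the function $\dot\Delta(\cdot,q)$ has exactly one
zero $\nu_n=\nu_n(q)$ in $\Gamma_n$, and this zero is simple. Putting
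$\mu=\nu_n$ in (12), we get $\nu_n-k_n=O(1/n)$. The Taylor expansion of
$\Delta$ at $\nu_n$ has no linear term, so the second estimate in (12) yields
$$
\Delta(k_n,q)-\Delta(\nu_n,q)=O(|k_n-\nu_n|^2)=O(n^{-2}). \eqno(13)
$$

Since $\alpha\ne1/2$, we have $\beta\ne0$ and may set
$$
r_n(q)=\frac{k_n}{\beta}\,\Delta(\nu_n(q),q)-b_n(q).
$$
Equation (11) says that $\Delta$ vanishes at its only critical point in
$\Gamma_n$, that is, that $\Delta$ has a multiple zero in $\Gamma_n$. By (6)
and (13), there is a constant $C$ such that $|r_n(q)|\le C/n$ whenever
$n>N_0$ and $\|q\|\le R+2$.

It remains to prove the second inequality in (10). Let $\|p\|,\|q\|\le R$ and
$l=\|p-q\|>0$. Put $h=(p-q)/l$ and consider $\varphi(w)=r_n(q+wh)$ on the open
set $W=\{w\in\mathbb C:\|q+wh\|<R+2\}$. Since $\nu_n$ is a simple zero of
$\dot\Delta$ and the only one in $\Gamma_n$, Lemma 1 and the implicit function
theorem show that $\nu_n(q+wh)$ is analytic in $w\in W$. Hence $\varphi$ is
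analytic in $W$, and $|\varphi|\le C/n$ there. The set $W$ contains the closed
unit disk about every point of the segment $[0,l]$. By the Cauchy inequality,
$|\varphi'|\le C/n$ on this segment, and so
$|r_n(p)-r_n(q)|=|\varphi(l)-\varphi(0)|\le Cl/n$. \hfill$\square$

\medskip
We can now prove Makin's theorem.

\medskip
{\bf Theorem.} {\it Let conditions $(3)$ hold and let $\alpha\ne1/2$. Given
$q\in L_2(0,\pi)$ and $\varepsilon>0$, one can find $\tilde q\in L_2(0,\pi)$
with $\|q-\tilde q\|<\varepsilon$ for which the spectrum of problem
$(1)$+$(2)$ is asymptotically multiple.}

Proof. Apply Lemma 3 with $R=\|q\|+\varepsilon$. By the Bessel inequality, we
can choose $N>N_0$ so that
$$
\frac C{\sqrt N}\le\frac12,\qquad
\delta_N=\Bigl(\sum_{n>N}|b_n(q)|^2\Bigr)^{1/2}+\frac C{\sqrt N}<\varepsilon .
$$
For $\|p\|\le R$ put
$$
T(p)=q-\sum_{n>N}\bigl(b_n(q)+r_n(p)\bigr)e_n .
$$
The $e_n$ are orthonormal and $\sum_{n>N}n^{-2}<1/N$. Hence, by (10), the
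series converges in $L_2(0,\pi)$ and
$$
\|T(p)-q\|\le\delta_N<\varepsilon,\qquad
\|T(p_1)-T(p_2)\|\le\tfrac12\|p_1-p_2\| .
$$
Thus $T$ is a contraction of the closed ball $\|p\|\le R$ into itself. Its
fixed point $\tilde q$ satisfies $\|\tilde q-q\|\le\delta_N<\varepsilon$.
Applying $b_n$ to the equality $\tilde q=T(\tilde q)$, we obtain
$$
b_n(\tilde q)=-r_n(\tilde q)\qquad(n>N).
$$
By Lemma 3, $\Delta(\cdot,\tilde q)$ has a multiple zero in every disk
$\Gamma_n$ with $n>N$. By Lemma 2, for large $n$ this zero is double and is
the only zero in $\Gamma_n$, and the squares of these zeros exhaust the
spectrum up to a finite set. So all but finitely many eigenvalues are double.
\hfill$\square$

\medskip
Since $L_2(0,\pi)$ is continuously and densely embedded in $L_1(0,\pi)$, the
potentials with an asymptotically multiple spectrum are dense in $L_1(0,\pi)$
as well. The proof also shows that the correction $\tilde q-q$ can be taken
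odd with respect to the point $\pi/2$, because every $e_n$ is. In particular,
$\tilde q$ has the same mean value as $q$.

The hypothesis $\alpha\ne1/2$ was used only to divide by $\beta$. When
$\alpha=1/2$, the conclusion of the theorem still holds for type I [9], but it
fails for type II, where only finitely many eigenvalues can be multiple [4].

\bigskip
\centerline{\bf References}
\medskip

[1] M.A. Naimark, Linear Differential Operators (Nauka, Moscow, 1969).

[2] P. Lang, J. Locker, Spectral theory of two-point differential operators
determined by $-D^2$. II. Analysis of cases, J. Math. Anal. Appl. {\bf 146},
148-191 (1990).

[3] A.S. Makin, Inverse problems of spectral analysis for the Sturm-Liouville
operator with regular boundary conditions, arXiv:math/0602584 (2006), whose
numbering we follow; journal version in two parts, Differ. Equations {\bf 43},
1364-1375 and 1668-1678 (2007).

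[4] A.S. Makin, On the basis property of systems of root functions of regular
boundary value problems for the Sturm-Liouville operator, Differ. Equations
{\bf 42}, 1717-1728 (2006); arXiv:math/0603419.

[5] A.S. Makin, On two-point boundary value problems for the Sturm-Liouville
operator, arXiv:1512.06584 (2015).

[6] P. Djakov, B. Mityagin, Instability zones of periodic 1-dimensional
Schr\"odinger and Dirac operators, Russian Math. Surveys {\bf 61}, 663-766
(2006).

[7] J. P\"oschel, Hill's potentials in weighted Sobolev spaces and their
spectral gaps, Math. Ann. {\bf 349}, 433-458 (2011); arXiv:0908.0491.

[8] V.A. Marchenko, I.V. Ostrovskii, A characterization of the spectrum of
Hill's operator, Math. USSR-Sb. {\bf 26}, 493-554 (1975).

[9] V.A. Tkachenko, Spectral analysis of non-selfadjoint Hill operator, Dokl.
Akad. Nauk SSSR {\bf 322}, 248-252 (1992).

\end{document}
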